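\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\d}{\,{\rm d}}
\renewcommand{\L}{\mathcal L}
\newcommand{\B}{\mathcal B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On the excess of lattice points in algebraic ovals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the lattice point discrepancy $P_\B(t)$ of every algebraic oval $\B$ satisfies $\limsup t^{-1/2}P_\B(t)=+\infty$, and that $P_\B(t)=\Omega_+(t^{1/2}(\log t)^{\kappa})$ with an explicit $\kappa>0$ when $\B$ is defined over $\Qb$. For these domains this improves a bound of Krupi\v cka from 1957. The main tool is a lower bound for simultaneous linear forms in elements of many number fields, in which the degree of the compositum does not appear.
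\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with how far the number of lattice points in a large convex domain can exceed its area. By an \emph{oval} we mean a compact convex set $\B\subset\R^2$ which has the origin in its interior and whose boundary is smooth, with positive curvature everywhere. Its lattice point discrepancy is
$$P_\B(t):=\#(t\B\cap\Z^2)-{\rm area}(\B)\,t^2 .$$
Krupi\v cka~\cite{Kr} proved that $P_\B(t)=\Omega_\pm(t^{1/2})$. Nowak~\cite{No}, extending a theorem of Hardy on the disc, sharpened one half of this to $P_\B(t)=\Omega_-(t^{1/2}(\log t)^{1/4})$. For the disc Hardy also announced the same bound with $\Omega_+$, but gave no proof (see~\cite[\S1.2 and \S3.1]{IKKN}).

\begin{problem}\label{problem}
For which ovals is $t^{-1/2}P_\B(t)$ unbounded above? When does it exceed a power of $\log t$ for arbitrarily large $t$?
\end{problem}

Earlier answers concern special curves. For the disc, unboundedness is due to Ingham~\cite{In}, and Corr\'adi and K\'atai~\cite{CK} obtained the factor
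$$\exp\big(c(\log\log t)^{1/4}(\log\log\log t)^{-3/4}\big),$$
which is smaller than every power of $\log t$. The much larger values found by Soundararajan~\cite{So} are of undetermined sign, and those found by Lamzouri~\cite{La} are negative. For the curve $|x|^3+|y|^3=1$, K\"uhleitner, Nowak, Schoissengeier and Wooley~\cite{KNSW} obtained the factor $(\log\log t)^{1/4}$, after removing the contribution of the flat points.

The asymmetry between the two signs has a simple cause. The function $t^{-1/2}P_\B(t)$ behaves like a sum of the waves $\cos(2\pi h(k)t-\frac{3\pi}4)$ with positive amplitudes, where $k\in\Z^2\smallsetminus\{0\}$ and
$$h(k):=\max_{x\in\B}\,k\cdot x$$
is the support function of $\B$. Dirichlet's theorem makes many of these waves negative at once, whatever the frequencies may be. To make them positive one turns to Kronecker's theorem, which requires lower bounds for linear forms in the $h(k)$. Even for algebraic frequencies, Liouville's inequality involves the degree of the field that they generate, and this can be exponential in their number.

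We answer Problem~\ref{problem} for ovals bounded by algebraic curves. Call an oval \emph{algebraic} if its boundary is real-analytic and lies in the zero set of a non-zero real polynomial, and say that it is \emph{defined over $\Qb$} if this polynomial can be taken with algebraic coefficients. In the latter case $h(a,b)$ is an algebraic function over $\Q(a,b)$, since the tangent lines of the boundary lie on the dual curve. We denote its degree by $D_\B$. If the boundary satisfies an equation of degree $d$ over $\Q$, then $D_\B\leq d(d-1)$.

\begin{theorem}\label{thm ovals}
For every algebraic oval $\B$ we have
\begin{equation}\label{eq limsup}
\limsup_{t\to\infty}t^{-1/2}P_\B(t)=+\infty .
\end{equation}
Suppose in addition that $\B$ is defined over $\Qb$, and let $0<\kappa<1/(12D_\B+20)$. Then, for all $T\geq T_0(\B,\kappa)$ and all $X\geq1$, the interval $[X,X+T]$ contains points $t_+$ and $t_-$ such that
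\begin{equation}\label{eq main}
\pm P_\B(t_\pm)\geq t_\pm^{1/2}(\log T)^\kappa .
\end{equation}
In particular, $P_\B(t)=\Omega_+\big(t^{1/2}(\log t)^\kappa\big)$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item No symmetry of $\B$ and no independence of the $h(k)$ is assumed. For instance,~\eqref{eq main} holds for the domain $x^4+y^4+x^2+y^2\leq 1$ with any $\kappa<1/164$.
\item One expects the exponent $\frac14$, as in Nowak's theorem. We do not reach it, and we have not optimized $\kappa$. For ovals that are not defined over $\Qb$ we prove no rate in~\eqref{eq limsup}.
\end{enumerate}
\end{remark}

The quantitative part of Theorem~\ref{thm ovals} rests on the fact that, although we cannot exclude one extremely small linear form, we can exclude many independent ones.

\begin{theorem}\label{thm forms}
Let $A\geq2$. Let $\alpha_1,\dots,\alpha_n\in\CC$ be algebraic integers of degrees $D_1,\dots,D_n$, all of whose conjugates have modulus at most $A$, and put $N:=D_1+\dots+D_n$. Let
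$$\Lambda_j:=P_{1j}(\alpha_1)+\dots+P_{nj}(\alpha_n)\qquad(1\leq j\leq s),$$
where $P_{ij}\in\Z[X]$ has degree less than $D_i$ and coefficients of modulus at most $A^N$. If $\Lambda_1,\dots,\Lambda_s$ are linearly independent over $\Q$, then
$$\max_{1\leq j\leq s}|\Lambda_j|\geq\exp\big(-c\,(3N)^{3N/s+5}\log A\big),$$
where $c$ is an effective absolute constant.
\end{theorem}

When $s$ is a positive proportion of $N$, the exponent is polynomial in the \emph{sum} of the degrees, whereas Liouville's inequality involves their \emph{product}. For $s=1$ the theorem gives nothing new. That case contains the problem of small sums of square roots, for which the known effective bounds are doubly exponential in $n$ (see~\cite{BFMS,AFIT}, and~\cite{EHS} for an ineffective bound). An exponent of the shape $N/s$ is familiar from simultaneous linear forms in logarithms, studied by Loxton~\cite{Lo}, Philippon and Waldschmidt~\cite{PW} and Gaudron~\cite{Ga}. Our proof follows the general pattern of that theory: it combines a zero estimate with an interpolation determinant in the manner of Laurent. The point is to choose the interpolation set stable under the Galois group, so that \emph{every} conjugate of the determinant is small.

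\begin{cor}\label{cor subset}
Let $0<\eta<1$ and $A\geq 2$. Let $x_1,\dots,x_r\in\CC$ be linearly independent over $\Q$, each being a root of a non-zero integer polynomial of degree at most $D$ with coefficients of modulus at most $A$. Then there is a set $I\subset\{1,\dots,r\}$ with $|I|\geq\eta r$ such that, for all non-zero $(c_i)\in\{0,\pm1,\pm2\}^I$,
\begin{equation}\label{eq subset}
\Big|\sum_{i\in I}c_ix_i\Big|\geq\exp\big(-c'(3Dr)^{3D/(1-\eta)+5}\log A\big).
\end{equation}
Here $c'$ is an absolute constant.
\end{cor}

\section{Proof of Theorem~\ref{thm forms} and Corollary~\ref{cor subset}}

We will measure subgroups of $\Z^N$ by their Gaussian mass. For a parameter $W\geq1$ and a countable set $S\subset\R^N$, write
$$\rho(S):=\sum_{x\in S}\exp\big(-\pi\|x\|^2/W^2\big).$$
In the following lemma, (i) and (ii) go back to Banaszczyk~\cite{Ba}, and (iv) is due to Regev and Stephens-Davidowitz~\cite{RS}. We recall the short proofs.

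\begin{lemma}\label{lem gauss}
Let $\Gamma,\Gamma_1,\Gamma_2$ be subgroups of $\Z^N$, and let $x\in\R^N$. Then
\begin{enumerate}
\item[(i)] $\rho(\Gamma+x)\leq\rho(\Gamma)$;
\item[(ii)] $\rho(\{\gamma\in\Gamma:\|\gamma\|\leq W\sqrt N\})\geq\frac45\rho(\Gamma)$;
\item[(iii)] $\rho(\Gamma)\leq(1+W)^{{\rm rank}\,\Gamma}$, and $\rho(\Z^N)\geq W^N$;
\item[(iv)] $\rho(\Gamma_1)\rho(\Gamma_2)\leq\rho(\Gamma_1\cap\Gamma_2)\rho(\Gamma_1+\Gamma_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Poisson summation in the real span of $\Gamma$. Since the Gaussian has a positive Fourier transform, this gives (i) and the second part of (iii). It also shows that replacing $W$ by $2W$ multiplies $\rho(\Gamma)$ by at most $2^N$. Hence the elements of norm exceeding $W\sqrt N$ have mass at most $(2\exp(-3\pi/4))^N\rho(\Gamma)\leq\frac15\rho(\Gamma)$, which is (ii). For the first part of (iii), project $\Gamma$ injectively to ${\rm rank}\,\Gamma$ of the coordinates.

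For (iv), let $\Gamma\subset\Gamma'$ be subgroups of $\Z^N$ and put $g(y):=\sum_{z\in y+2\Gamma}\exp(-\pi\|z\|^2/(2W^2))$. The parallelogram law and the Cauchy--Schwarz inequality give
$$\rho(\Gamma+x)\rho(\Gamma')=\sum_{y\in\Gamma'/2\Gamma}g(x+y)g(x-y)\leq\sum_{y\in\Gamma'/2\Gamma}g(x+y)^2=\rho(\Gamma'+x)\rho(\Gamma).$$
Take $\Gamma=\Gamma_1\cap\Gamma_2$ and $\Gamma'=\Gamma_1$, and sum over representatives $x$ of $\Gamma_2/\Gamma$.
\end{proof}

Next we need the additive case of the zero estimates of Masser~\cite{Ma} and Philippon~\cite{Ph}, again with its standard proof. We write $S(r)$ for the set of sums of $r$ elements of $S$, with $S(0)=\{0\}$.

\begin{lemma}\label{lem zero}
Let $m,M\geq1$, and let $S\subset\CC^m$ be a finite set containing $0$. Suppose that $S$ meets more than $M^{m-\dim V'}$ cosets of each proper linear subspace $V'$. Then no non-zero polynomial of degree at most $M$ vanishes on $S(m)$.
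\end{lemma}

\begin{proof}
Suppose that $P$ is such a polynomial, and let $Z_r$ be the set of $x$ such that $P$ vanishes on $x+S(r)$. We have $\CC^m\neq Z_0\supset Z_1\supset\dots\supset Z_m\ni0$, so $\dim Z_r=\dim Z_{r+1}$ for some $r<m$. Let $Y$ be an irreducible component of $Z_{r+1}$ of this dimension, and put $E:=\{x:x+Y\subset Z_r\}$. Then $S\subset E$. For $x\in E$, the variety $x+Y$ is one of the finitely many components of $Z_r$. Thus $E$ is a finite union of cosets of the stabilizer $V'$ of $Y$, which is a proper algebraic subgroup of $\CC^m$ and so a proper linear subspace. Since $E$ is defined by equations of degree at most $M$, B\'ezout's inequality shows that there are at most $M^{m-\dim V'}$ such cosets, a contradiction.
\end{proof}

The last ingredient says that a Galois-stable set on which no such polynomial vanishes cannot lie very close to a few parallel hyperplanes. We write $G:={\rm Gal}(\Qb/\Q)$ and use $|\cdot|$ for the standard Hermitian norm.

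\begin{lemma}\label{lem det}
Let $m,L,M$ be positive integers with $M\geq2m\ell$, where $\ell:=2L+1$. Let $\Xi\subset\Qb^m$ be a $G$-stable set of points with algebraic integer coordinates, on which no non-zero polynomial of degree at most $M$ vanishes. Suppose that $1+|\xi|^2\leq R^2$ for all $\xi\in\Xi$. Let $\psi$ be a complex linear form with $|\psi|\geq1/(2R)$, and let $0<\vartheta\leq\frac12$. If each $\psi(\xi)$ with $\xi\in\Xi$ is within $\vartheta$ of an integer in $[-L,L]$, then
$$\vartheta\geq(16\ell R^2)^{-M}.$$
\end{lemma}

\begin{proof}
For a polynomial $P=\sum_\nu p_\nu X^\nu$ in $m$ variables of degree at most $d$, consider Bombieri's norm, given by
$$[P]_d^2:=\sum_\nu\frac{\nu_1!\cdots\nu_m!\,(d-\nu_1-\dots-\nu_m)!}{d!}\,|p_\nu|^2 .$$
By Cauchy--Schwarz, $|P(\xi)|\leq R^d[P]_d$ on $\Xi$. Bombieri's inequality~\cite{BBEM}, applied to the homogenized polynomials, states that $[PQ]_{d+d'}\geq\binom{d+d'}{d}^{-1/2}[P]_d[Q]_{d'}$.

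Put $\Psi:=\prod_{|j|\leq L}(\psi-j)$. Then $|\Psi|\leq\vartheta\ell^\ell$ on $\Xi$, while $[\Psi]_\ell\geq[\psi^\ell]_\ell=|\psi|^\ell\geq(2R)^{-\ell}$. Hence any multiple $P=\Psi Q$ of degree at most $M$ satisfies
\begin{equation}\label{eq multiples}
|P(\xi)|\leq\vartheta\ell^\ell R^{M-\ell}[Q]_{M-\ell}\leq\vartheta(4\ell)^MR^M[P]_M\qquad(\xi\in\Xi).
\end{equation}
The polynomials of degree at most $M$ form a space of dimension $J=\binom{M+m}m\leq4^M$. The multiples of $\Psi$ form a subspace of dimension
$$J'=\binom{M-\ell+m}{m}\geq\Big(1-\frac{m\ell}M\Big)J\geq\frac J2 .$$

By hypothesis there are $\xi_1,\dots,\xi_J\in\Xi$ for which the determinant $\det(\xi_i^\nu)$ of the values of the monomials is non-zero. It is an algebraic integer, so one of its conjugates has modulus at least $1$. Since $\Xi$ is $G$-stable, we may replace the $\xi_i$ by their images under an element of $G$, and assume that $|\det(\xi_i^\nu)|\geq1$. The monomials are orthogonal and have norm at most $1$, so $|\det(P_j(\xi_i))|\geq1$ for every orthonormal basis $(P_j)$. Choose a basis in which $J'$ elements are multiples of $\Psi$. Hadamard's inequality and~\eqref{eq multiples} give
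$$1\leq\big(\sqrt J\,R^M\big)^J\big(\vartheta(4\ell)^M\big)^{J'}\leq\big((2R)^{2M}\,\vartheta\,(4\ell)^M\big)^{J'},$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm forms}]
Put $\Lambda:=\max_j|\Lambda_j|$. All implied constants in this proof are absolute.

\emph{Step 1: a lattice permuted by $G$.} Identify $\CC^N$ with the space of tuples $x=(x_1,\dots,x_n)$ of polynomials with $\deg x_i<D_i$, and define the linear form
$$\mu(x):=x_1(\alpha_1)+\dots+x_n(\alpha_n).$$
The vectors $v_j:=(P_{1j},\dots,P_{nj})\in\Z^N$ satisfy $\mu(v_j)=\Lambda_j$. In particular they are linearly independent, and $s\leq N$.

Let $f_i$ be the minimal polynomial of $\alpha_i$. For each root $\beta$ of $f_i$, let $u_{i,\beta}\in\Qb^N$ be the tuple whose $i$-th entry is the Lagrange polynomial $f_i(X)/((X-\beta)f_i'(\beta))$ and whose other entries are zero. These $N$ vectors form a basis of $\CC^N$ and are permuted by $G$. Moreover, $\mu(u_{i,\beta})$ equals $1$ if $\beta=\alpha_i$, and $0$ otherwise. Let $\L$ be the group that they generate. Declaring the $u_{i,\beta}$ orthonormal defines a norm $\|\cdot\|$ and a mass $\rho$ on $\L\simeq\Z^N$. Both are $G$-invariant, and
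\begin{equation}\label{eq mu}
\mu(\lambda)\in\Z,\qquad|\mu(\lambda)|\leq\sqrt N\|\lambda\|\qquad(\lambda\in\L).
\end{equation}
If $\Delta$ is the product of the discriminants of the $f_i$, then the coordinates of $\Delta u_{i,\beta}$ are algebraic integers of modulus $A^{O(N^2)}$.

Choose $s$ of the $N$ coordinates on which the matrix of the $v_j$ has a non-zero minor $\Delta'$. Each $x\in\CC^N$ can be written uniquely as $x=\sum_j b_j(x)v_j+x'$, with $x'$ vanishing in these coordinates. We regard $x'$ as an element of $\CC^{N-s}$. By Cramer's rule, $\Delta'b_j(x)$ and the coordinates of $\Delta'x'$ are linear forms in $x$ with integer coefficients of size $A^{O(N^2)}$. Define
$$\pi(x):=\Delta\Delta'x',\qquad\psi(y):=\mu(y)/(\Delta\Delta')\quad(y\in\CC^{N-s}).$$
The kernel of $\pi$ is spanned by the $v_j$, the map $\pi$ commutes with $G$ on $\Qb^N$, and $\mu(x)-\psi(\pi(x))=\sum_jb_j(x)\Lambda_j$. For $\lambda\in\L$, the coordinates of $\pi(\lambda)$ are therefore algebraic integers, and
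\begin{equation}\label{eq pi}
|\pi(\lambda)|\leq A^{O(N^2)}\|\lambda\|,\qquad|\psi(\pi(\lambda))-\mu(\lambda)|\leq A^{O(N^2)}\|\lambda\|\,\Lambda .
\end{equation}

\emph{Step 2: an extremal subspace.} Set
$$W:=\big\lceil(12N^3)^{N/s}\big\rceil,\qquad L:=N^2W,\qquad M:=6N^3W .$$
For a subspace $V\subset\CC^{N-s}$, put
$$\L_V:=\{\lambda\in\L:\pi(\lambda)\in V\},\qquad F(V):=\rho(\L_V)\,(2M)^{-\dim V}.$$
By Lemma~\ref{lem gauss}(iii),
\begin{equation}\label{eq whole}
F(\CC^{N-s})\geq W^s(12N^3)^{s-N}\geq12 .
\end{equation}
On each Grassmannian, $F$ is a uniformly convergent sum of positive multiples of indicator functions of closed sets. It is thus upper semicontinuous, and attains its maximum. By Lemma~\ref{lem gauss}(iv) we have $F(V_1)F(V_2)\leq F(V_1\cap V_2)F(V_1+V_2)$, so the sum of two maximizers is a maximizer. From now on $V$ denotes the largest maximizer, and $m:=\dim V$.

By maximality of $F(V)$, the space $V$ is spanned by $\pi(\L_V)$. For $\sigma\in G$, the span $V^\sigma$ of $\pi(\sigma\L_V)=\sigma\pi(\L_V)$ also has dimension $m$, and $\L_{V^\sigma}\supset\sigma\L_V$. Hence $V^\sigma$ is a maximizer, so $V^\sigma\subset V$. It follows that $\L_V$ is $G$-stable, and so is
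$$\Sigma:=\{\lambda\in\L_V:\|\lambda\|\leq W\sqrt N\}.$$
By Lemma~\ref{lem gauss}(ii), $\rho(\Sigma)\geq\frac45\rho(\L_V)$. We claim that:
\begin{enumerate}
\item[(a)] there is $\lambda_0\in\Sigma$ with $\mu(\lambda_0)\neq0$;
\item[(b)] $\pi(\Sigma)$ meets more than $M^{m-\dim V'}$ cosets of each proper subspace $V'$ of $V$.
\end{enumerate}

Suppose that (a) fails. Then $\mu$ vanishes on the $\Qb$-span $Y$ of $\Sigma$. The space $Y\cap\ker\pi$ is $G$-stable, hence spanned by rational vectors. Such a vector is a rational combination of the $v_j$ annihilated by $\mu$, and it is zero because the $\Lambda_j$ are linearly independent over $\Q$. Thus $\pi$ is injective on $Y$, and the group generated by $\Sigma$ has rank $\dim Y\leq m$. Lemma~\ref{lem gauss}(iii) now gives $\frac45\rho(\L_V)\leq(1+W)^m\leq(2M)^m$, which contradicts~\eqref{eq whole}.

As for (b), Lemma~\ref{lem gauss}(i) and the inequality $F(V')\leq F(V)$ show that each coset of $\L_{V'}$ has mass at most $(2M)^{\dim V'-m}\rho(\L_V)$. Hence $\Sigma$ meets at least $\frac45(2M)^{m-\dim V'}>M^{m-\dim V'}$ of these cosets, and their images under $\pi$ lie in distinct cosets of $V'$.

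\emph{Step 3: conclusion.} The set
$$\Xi:=\{\pi(\lambda):\lambda\in\L_V,\ \|\lambda\|\leq WN^{3/2}\}$$
is $G$-stable and contains all sums of $m$ elements of $\pi(\Sigma)$. Note that $WN^{3/2}\leq A^{O(N^2)}$. By~\eqref{eq mu} and~\eqref{eq pi}, there is $R=A^{O(N^2)}$ such that every $\xi\in\Xi$ satisfies $1+|\xi|^2\leq R^2$, and $\psi(\xi)$ is within $\vartheta:=R\Lambda$ of the corresponding integer $\mu(\lambda)\in[-L,L]$.

If $\vartheta>\frac12$ we are done. Otherwise (a) gives $|\psi(\pi(\lambda_0))|\geq\frac12$, and in particular $m\geq1$. Identify $V$ with $\CC^m$ by projecting to $m$ suitable coordinates. This projection commutes with $G$, preserves integrality and does not increase norms. In the new coordinates, the restriction of $\psi$ to $V$ has norm at least $1/(2R)$. By (b) and Lemma~\ref{lem zero}, no non-zero polynomial of degree at most $M$ vanishes on $\Xi$. Since $M\geq2m(2L+1)$, Lemma~\ref{lem det} applies, and yields
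$$\log(1/\Lambda)\leq\log R+M\log\big(16(2L+1)R^2\big)\ll MN^2\log A\ll(3N)^{3N/s+5}\log A.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor subset}]
Let $\vartheta$ be the right-hand side of~\eqref{eq subset}, and let $I$ be a maximal set for which~\eqref{eq subset} holds. Suppose that $|I|<\eta r$. For each $j\notin I$ there is a combination $\sum_{i\in I\cup\{j\}}c_{ij}x_i$ of modulus less than $\vartheta$, with $c_{ij}\in\{0,\pm1,\pm2\}$ and $c_{jj}\neq0$. These $s>(1-\eta)r$ numbers are linearly independent over $\Q$.

Let $q_i$ be the leading coefficient of the given polynomial vanishing at $x_i$. Then $\alpha_i:=q_ix_i$ is an algebraic integer whose conjugates have modulus at most $2A$. After multiplication by $q_1\cdots q_r$, our $s$ numbers satisfy the hypotheses of Theorem~\ref{thm forms} with $4A$ in place of $A$ and with $r\leq N\leq Dr$. They have modulus less than $A^r\vartheta$, and $N/s\leq D/(1-\eta)$. This is a contradiction when $c'$ is large enough.
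\end{proof}

\section{Proof of Theorem~\ref{thm ovals}}

In this section $\B$ is an algebraic oval, $e(x):=\exp(2\pi ix)$, and implied constants may depend on $\B$ and $\eta$. The function $h$ is real-analytic on $\R^2\smallsetminus\{0\}$ and positively homogeneous of degree one, and $h(k)\asymp|k|$. Let $\varrho(k)$ be the radius of curvature of the boundary at the point with outer normal $k/|k|$, and put
$$a(k):=\pi^{-1}\varrho(k)^{1/2}|k|^{-3/2}\asymp|k|^{-3/2}.$$
We start from a weighted form of the classical expansion of $P_\B$.

\begin{lemma}\label{lem explicit}
For every smooth function $g\geq0$ with compact support in $[1,\infty)$,
$$\int\frac{P_\B(t)}{t^{1/2}}\,g(t)\d t=\sum_{k\in\Z^2\smallsetminus\{0\}}a(k)\int\cos\big(2\pi h(k)t-\tfrac{3\pi}4\big)g(t)\d t+O\Big(\int g(t)\d t\Big).$$
\end{lemma}

\begin{proof}
Let $\chi$ be the indicator function of $\B$. By stationary phase (see~\cite{He}), for $|\xi|\geq1$ we have
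$$\widehat\chi(\xi)=\frac{\varrho(\xi)^{1/2}e(-h(\xi)+\frac38)+\varrho(-\xi)^{1/2}e(h(-\xi)-\frac38)}{2\pi|\xi|^{3/2}}+O(|\xi|^{-5/2}).$$
Let $\phi$ be an even, smooth, compactly supported probability density on $\R^2$. Apply Poisson summation to the convolution of $\chi(x/t)$ with $\eps^{-2}\phi(x/\eps)$. This shows that $t^2\sum_{k\neq0}\widehat\chi(tk)\widehat\phi(\eps k)$ tends to $P_\B(t)$ as $\eps\to0$, boundedly and almost everywhere on the support of $g$. Insert the formula for $\widehat\chi$, pair $k$ with $-k$, and integrate against $t^{-1/2}g(t)$. The error terms are summable over $k$. The integrals in the main term decay rapidly with $|k|$, so we may let $\eps\to0$.
\end{proof}

Our next task is to find many linearly independent frequencies. The complex polynomials in $(a,b,y)$ that vanish on the graph $y=h(a,b)$ form a homogeneous ideal, which is prime because $h$ is analytic. It contains the equation of the dual curve, but no non-zero polynomial in $a,b$ alone. It is therefore generated by an irreducible form $\Phi_0$.

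\begin{lemma}\label{lem branch}
There are $x_0\in\CC\smallsetminus\R$ and a Puiseux series $y=\sum_ja_j(x-x_0)^{j/q}$ satisfying $\Phi_0(x,1,y)=0$, such that $a_j\neq0$ for some $j$ not divisible by $q$.
\end{lemma}

\begin{proof}
Otherwise the algebraic function $f(x):=h(x,1)$, which is holomorphic near $\R$, has no branch point in the upper half-plane. By the monodromy theorem it extends meromorphically to that half-plane. For large $x>0$ we have $f(x)=x\,h(1,1/x)$, and $u\mapsto h(1,u)$ is holomorphic near $0$. The identity thus persists for all large $|x|$ with ${\rm Im}\,x\geq0$. For large negative $x$ it gives $f(x)<0$, whereas $h$ is positive.
\end{proof}

We exploit this branch point by the ramification argument of Dvornicich and Zannier~\cite{DZ} (see also~\cite{BL}), applied to a binary form.

\begin{lemma}\label{lem rank}
Let $\eta>0$. For all large $U$, at least $U^{2-\eta}$ of the numbers $h(k)$ with $k\in\Z^2$ and $0<|k|\leq U$ are linearly independent over $\Q$.
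\end{lemma}

\begin{proof}
It suffices to find $\gg U^{2-\eta}/\log U$ such numbers for every $\eta\in(0,\frac12)$. In the notation of Lemma~\ref{lem branch}, let $j_0$ be the least $j$ with $q\nmid j$ and $a_j\neq0$.

We first specialize to algebraic coefficients. By Eisenstein's theorem, there is a finitely generated ring $\mathcal R\subset\CC$ which contains $x_0$, $1/a_{j_0}$, all the $a_j$, and the non-zero coefficients of $\Phi_0$ together with their inverses. By the Bertini--Noether theorem, after inverting one more element we may assume that every homomorphism $\varphi:\mathcal R\to\Qb$ maps $\Phi_0$ to an absolutely irreducible form. We can choose $\varphi$ with $z:=\varphi(x_0)\notin\Q$. Indeed, if $x_0$ is algebraic then $z$ is one of its conjugates, and otherwise all but finitely many values of $z$ occur. Let $\Phi\in\Z[a,b,y]$ be a form which is irreducible over $\Q$ and divisible by $\varphi(\Phi_0)$.

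Extend $\varphi$ to a $\Qb$-valued place of $\CC$. The leading coefficient of $\varphi(\Phi_0)$ in $y$ vanishes only on finitely many lines. For $k\in\Z^2\smallsetminus\{0\}$ outside these lines, $h(k)$ is integral over the valuation ring, so $y_k:=\varphi(h(k))$ is finite and $\Phi(k,y_k)=0$. Any linear relation over $\Q$ among these $h(k)$ also holds among the $y_k$.

Call such a $k$ \emph{good} if $\Phi(k,y)$ is irreducible over $\Q$ and of degree $\deg_y\Phi$. By Cohen's quantitative form of Hilbert's irreducibility theorem~\cite{Co}, all but $O(U^{3/2}\log U)$ of the $k$ with $|k|\leq U$ are good.

Let $K$ be a Galois number field containing $\varphi(\mathcal R)$. Consider the primes $p$ in $(U^{2-\eta},2U^{2-\eta}]$ that split completely in $K$. There are $\gg U^{2-\eta}/\log U$ of them. For each, fix an embedding $K\subset\Q_p$. Since $U$ is large, it maps $\varphi(\mathcal R)$ into $\Z_p$. Put
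$$\Gamma_p:=\{(a,b)\in\Z^2:a\equiv zb\bmod p\},$$
a lattice of index $p$. If $k\in\Gamma_p\smallsetminus\{0\}$, then $p$ divides the value at $k$ of the minimal binary form of $z$. This value is non-zero because $z\notin\Q$. Hence each $k$ with $0<|k|\leq U$ belongs to $O(1)$ of the $\Gamma_p$.

In particular, only $O(U^{2-2\eta})$ of these lattices contain a non-zero vector shorter than $3U^{1-\eta}$. By Minkowski's second theorem, each of the others contains two independent vectors of length at most $U$. Their determinant has modulus at most $U^2<p^2$, so one of them, say $k_p=(a,b)$, satisfies $a\not\equiv zb\bmod p^2$. We have $p\nmid b$, since otherwise $p$ would divide $k_p$. Thus $v_p(a/b-z)=1$. After discarding a further $O(U^{3/2}\log U)$ primes, we may assume that $k_p$ is good.

Let $\varpi\in\overline{\Q}_p$ satisfy $\varpi^q=a/b-z$. The series $y=\sum_j\varphi(a_j)\varpi^j$ converges in $\Q_p(\varpi)$, and $\Phi(k_p,by)=0$. Its terms with $j<j_0$ belong to $\Q_p$. The sum of the others has valuation $j_0/q\notin\Z$, because $\varphi(a_{j_0})$ is a unit. So $\Q_p(y)/\Q_p$ is ramified. As $k_p$ is good, it follows that $p$ ramifies in $\Q(y_{k_p})$.

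Finally, let $y_{k_1},\dots,y_{k_r}$ be a maximal linearly independent family among the $y_k$ with $k$ good and $|k|\leq U$. The compositum of the fields $\Q(y_{k_i})$ contains every $y_{k_p}$, so it is ramified at $\gg U^{2-\eta}/\log U$ primes exceeding $U$. Each of these primes ramifies in some $\Q(y_{k_i})$. But the discriminant of this field is $U^{O(1)}$, and so has $O(1)$ prime factors exceeding $U$. Therefore $r\gg U^{2-\eta}/\log U$.
\end{proof}

We now convert separated frequencies into large values by means of a Riesz product, as in Bohr and Jessen's proof of Kronecker's theorem. We know nothing about the relations between the selected frequencies and the remaining ones. Exact coincidences will be handled by the positivity of $a(k)$, and longer relations by damping the product.

\begin{proposition}\label{prop riesz}
Let $0<\eta<\frac16$, let $U$ be large, and let $0<\vartheta\leq\exp(-U^3)$. Let $x_i=h(k_i)$ for $1\leq i\leq n$, where $k_i\in\Z^2$, $0<|k_i|\leq U$ and $n\geq\eta U^{2-\eta}$. Suppose that
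\begin{enumerate}
\item[(a)] $|\sum_ic_ix_i|\geq\vartheta$ for all non-zero $c\in\{0,\pm1,\pm2\}^n$;
\item[(b)] if $k\in\Z^2$ and $|h(k)-x_i|<\vartheta$, then $h(k)=x_i$.
\end{enumerate}
Then, for either sign and for all $T\geq\vartheta^{-3}$ and $X\geq1$,
$$\sup_{X\leq t\leq X+T}\pm t^{-1/2}P_\B(t)\gg U^{1/2-3\eta}.$$
\end{proposition}

\begin{proof}
By (a) the $k_i$ are distinct, so $n\ll U^2$ and $3^n\leq\vartheta^{-1}$. Put $\delta:=U^{-2\eta}$ and
$$Q(t):=\prod_{i=1}^n\Big(1\pm\delta\cos\big(2\pi x_it-\tfrac{3\pi}4\big)\Big)=\sum_{c\in\{0,\pm1\}^n}r_c\,e(x_ct).$$
Here $x_c:=\sum_ic_ix_i$ and $r_c:=(\pm\delta/2)^{|c|_1}e(-\frac38\sum_ic_i)$, with $|c|_1:=\sum_i|c_i|$. By (a), the $x_c$ are at distance at least $\vartheta$ from each other.

Fix a smooth probability density $w$ supported in $[0,1]$, and set
$$g(t):=\frac{Q(t)}T\,w\Big(\frac{t-X}T\Big)\geq0,\qquad\omega(y):=\frac1T\int e(yt)\,w\Big(\frac{t-X}T\Big)\d t.$$
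We have $|\omega(y)|\leq\omega(0)=1$ and $\omega(y)\ll(T|y|)^{-1}$. Hence $\int g=1+O(3^n/(T\vartheta))\leq2$, and Lemma~\ref{lem explicit} gives
\begin{equation}\label{eq double}
\pm\int\frac{P_\B(t)}{t^{1/2}}\,g(t)\d t=\pm\,{\rm Re}\sum_{k\neq0}\sum_ca(k)\,e(\tfrac38)\,r_c\,\omega(x_c-h(k))+O(1).
\end{equation}

Call a pair $(k,c)$ \emph{resonant} if $|x_c-h(k)|<\vartheta/2$. Since $x_c\ll U^3$, there is a constant $C$ such that $|x_c-h(k)|\gg|k|$ for $|k|>CU^3$. The non-resonant pairs therefore contribute
$$\ll\frac{3^n}T\Big(\frac1\vartheta\sum_{0<|k|\leq CU^3}|k|^{-3/2}+\sum_{k\neq0}|k|^{-5/2}\Big)\ll\vartheta U^{3/2}\ll1 .$$

Each $k$ belongs to at most one resonant pair, and in such a pair $|k|\ll|c|_1U$. The resonant pairs with $|c|_1\geq2$ thus contribute
$$\ll\sum_{j\geq2}\delta^j(jU)^{1/2}\ll U^{1/2-4\eta}.$$

In a resonant pair with $|c|_1\leq1$ we have $x_c>0$, because $h(k)\gg1$. So $c$ is the $i$-th standard basis vector for some $i$, and $h(k)=x_i$ by (b). The contribution of such a pair to~\eqref{eq double} is exactly $\delta a(k)/2$, which is positive. Retaining only the pairs with $k=k_i$, we obtain a total $\gg\delta nU^{-3/2}\gg U^{1/2-3\eta}$. This dominates all the other terms. Since $g\geq0$ and $\int g\leq2$, the proposition follows.
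\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm ovals}]
Let $0<\eta<\frac16$, and let $U$ be large. Lemma~\ref{lem rank} provides $r=\lceil U^{2-\eta}\rceil$ linearly independent numbers $h(k_i)$ with $0<|k_i|\leq U$. Since the set $h(\Z^2)$ has no accumulation point, they satisfy (a) and (b) of Proposition~\ref{prop riesz} for some $\vartheta>0$. As $U$ is arbitrarily large, this proves~\eqref{eq limsup}.

Now suppose that $\B$ is defined over $\Qb$, and write $D=D_\B$. There is a form $\Phi\in\Z[a,b,y]$, irreducible over $\Q$ and of degree $D$ in $y$, such that $\Phi(a,b,h(a,b))=0$. Its coefficients as a polynomial in $y$ are binary forms with no common factor. Hence, for every $k\in\Z^2\smallsetminus\{0\}$, the number $h(k)$ is a root of the non-zero polynomial $\Phi(k,y)$, which has degree at most $D$ and integer coefficients of size $(2|k|)^{O(1)}$.

Given a large $T$, define $E$, $U$ and $\vartheta$ by
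$$E:=\frac{6D}{1-\eta}+10,\qquad T=\exp(3U^E),\qquad\vartheta:=\exp(-U^E).$$
Apply Corollary~\ref{cor subset} to the $r$ numbers $h(k_i)$, with $A=U^{O(1)}$. Since
$$(3Dr)^{3D/(1-\eta)+5}\log U=o(U^E),$$
at least $\eta r$ of them satisfy (a). They also satisfy (b). Indeed, if $|h(k)-h(k_i)|<\vartheta$ then $0<|k|\ll U$. Liouville's inequality in the field $\Q(h(k),h(k_i))$, whose degree is at most $D^2$, shows that this difference is either zero or of modulus at least $U^{-O(1)}$.

Proposition~\ref{prop riesz} now gives, uniformly for $X\geq1$,
$$\sup_{X\leq t\leq X+T}\pm t^{-1/2}P_\B(t)\gg(\log T)^{(1/2-3\eta)/E}.$$
The exponent tends to $1/(12D+20)$ as $\eta\to0$, which proves~\eqref{eq main}. The last assertion follows on taking $X=T$.
\end{proof}

\end{document}
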